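# The exact cost of estimating the unseen

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax rates for estimating entropy, support size and distance to uniformity on a large alphabet are known up to constant factors. We determine the leading constants for all three. For example, estimating support size to within $\varepsilon k$ takes $(1+o(1))\frac{k}{4\log k}\log^2\frac1{2\varepsilon}$ samples. The same estimators, with a new lower bound, remove the logarithmic gap in tolerant closeness testing.

## 1. Results

We observe $n$ independent samples from a distribution $p$. Logarithms are natural. Let $E_d(f;I)$ be the error of the best uniform approximation of $f$ on $I$ by polynomials of degree at most $d$. The positive limits
$$\beta_1=\lim_{d\to\infty} d\,E_d(|x|;[-1,1])\approx0.280,\qquad \beta_2=\lim_{d\to\infty} d^2E_d(x\log x;[0,1])\approx0.227$$
exist by theorems of Bernstein [1] and Ibragimov [10]; see also [12]. The numerical values are not used in the proofs.

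### Entropy

Let $R_H(k,n)$ be the minimax mean squared error for the entropy $H(p)$ of a distribution on $[k]$. Valiant and Valiant [16] found the threshold $n\asymp k/\log k$. Above it, Wu and Yang [19] and Jiao, Venkat, Han and Weissman [12] proved $R_H\asymp(\frac{k}{n\log k})^2+\frac{\log^2k}{n}$.

**Theorem 1.** If $k\to\infty$ and $(n\log k)/k\to\infty$, then
$$R_H(k,n)=(1+o(1))\left[\Big(\frac{\beta_2\,k}{n\log k}\Big)^2+\frac{\log^2k}{4n}\right].$$

### Support size

Consider distributions whose nonzero masses are at least $1/k$. Let $n_S(k,\varepsilon,\delta)$ be the least $n$ for which some estimator of the support size errs by $\varepsilon k$ or more with probability at most $\delta$.

For $\delta=0.1$, $\varepsilon\to0$ and $\varepsilon=k^{-o(1)}$, Wu and Yang [20] placed $n_S$ asymptotically between $\frac1{2e^2}$ and $\frac1{2.494}$ times $\frac k{\log k}\log^2\frac1\varepsilon$. This is a gap of a factor of about six. Hao and Orlitsky [9] gave constant-factor bounds in part of the high-confidence range.

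**Theorem 2.** Fix $\varepsilon_0<\frac12$. Let $\varepsilon\le\varepsilon_0$, $\delta\le\frac13$ and $L=\log\frac{k}{\log(1/\delta)}$. If $L\to\infty$ and $\log\frac1\varepsilon=o(L)$, then
$$n_S(k,\varepsilon,\delta)=(1+o(1))\,\frac{k}{4L}\log^2\frac1{2\varepsilon}.$$

### Distance to uniformity

Let $R_D(k,n)$ be the minimax mean squared error for $D(p)=\sum_i|p_i-1/k|$. Its order is known to be $k/(n\log k)$ when $n\gtrsim k/\log k$ and $\log n\lesssim\log k$ [11, 17].

**Theorem 3.** If $k\to\infty$ and $(n\log k)/k\to\infty$, then
$$R_D(k,n)=(1+o(1))\,\frac{\beta_1^2\,k}{n\log k}.$$

### Tolerant closeness testing

Given samples from $p$ and $q$ on $[k]$, we must distinguish $\|p-q\|_1\le\varepsilon_1$ from $\|p-q\|_1\ge\varepsilon_2$, with error probability at most $1/3$. Put
$$\Delta=\varepsilon_2-\varepsilon_1,\qquad \rho=\frac{\min(\varepsilon_1,\Delta)}{\Delta^2},\qquad n_0=\frac{\sqrt k}{\Delta^2}+\frac{k^{2/3}}{\Delta^{4/3}},\qquad n_1=k(\rho+\rho^2).$$
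For $\varepsilon_1\le c\,\varepsilon_2$, Canonne, Jain, Kamath and Li [4] proved the bounds $\Omega(n_0+n_1/\log k)$ and $O(n_0+n_1)$. They left the removal of the logarithmic gap open. Neither bound is tight in general.

**Theorem 4.** For $k\ge4$, $0\le\varepsilon_1<\varepsilon_2\le1$ and $\Delta\le1/20$, the sample complexity is
$$\Theta\Big(n_0+\frac{n_1}{\log(e+n_1/n_0)}\Big).$$

To our knowledge, all four theorems are new. Recent work on support size *testing* [18] concerns a different problem and is tight up to constants. We do not determine the constants in Theorems 1 and 3 when $n=\Theta(k/\log k)$, or in Theorem 2 for polynomially small $\varepsilon$.

### Method

We use the idea by which Dang, McKelvie, Valiant and Wang [6] obtained a $(1+o(1))$-optimal identity tester. One chooses the best *semilinear* statistic $\sum_ic_{N_i}$ that a Chernoff bound allows, where $N_i$ counts symbol $i$ and $c$ is an arbitrary table. One then reads the dual solution as a product prior, which gives a matching bound against all procedures.

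For our problems this optimization can be solved asymptotically. A Chernoff bound allows table entries of size about $e^{L/2}$. Lemma 1 shows that such tables give unbiased estimators for the functions of $\sqrt{np_i}$ with frequencies below $2\sqrt L$. Lemma 2 is the dual statement, with the same threshold. Both come from one identity for $\pi_j(z)=e^{-z}z^j/j!$:
$$|\pi_j((x+iy)^2)|=e^{2y^2}\,\pi_j(x^2+y^2).\tag{1}$$

Polynomial approximation and moment matching in functional estimation go back to [3, 13], and [3] finds a sharp constant for bounded Gaussian means. Dualities for linear estimators that lose constant factors appear in [14, 17].

## 2. Tools

The letters $c,C$ without a table index denote positive absolute constants. We fix a small $\eta>0$ and let $\eta\to0$ at the end of each asymptotic proof. The $O$ and $o$ terms may depend on $\eta$ and $\varepsilon_0$. We use the following standard facts.

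**Poisson sampling.** Independent counts $N_i\sim\mathrm{Poi}(\lambda_i)$ with $T=\sum_i\lambda_i$ are equivalent to $\mathrm{Poi}(T)$ samples from $p=\lambda/T$. For $N\sim\mathrm{Poi}(\lambda)$ and $0\le t\le\lambda$,
$$\Pr(|N-\lambda|\ge t)\le2e^{-t^2/(3\lambda)},\qquad \lambda\,\mathbb E\tfrac1{N+1}\le\min(1,\lambda).$$
The Poincaré inequality $\operatorname{Var}c_N\le\lambda\,\mathbb E(c_{N+1}-c_N)^2$ holds and tensorizes.

For the upper bounds in Theorems 1 and 3 we may take $\lambda_i=np_i$. Indeed, $n$ samples simulate $\mathrm{Poi}(n-n^{3/4})$ samples except with probability $2e^{-c\sqrt n}$. This is negligible once the estimate is clipped to the range of the functional.

**Affinity.** The quantity $\mathrm{Aff}(m_0,m_1)=\sum\sqrt{m_0m_1}$ is multiplicative over products. The two error probabilities of any test sum to at least $1-\mathrm{TV}\ge1-\sqrt{1-\mathrm{Aff}^2}$. If $m_0,m_1\ge wz$ pointwise, then
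$$1-\mathrm{Aff}=\frac12\sum\frac{(m_0-m_1)^2}{(\sqrt{m_0}+\sqrt{m_1})^2}\le\frac1{8w}\sum\frac{(m_0-m_1)^2}{z}.\tag{2}$$

**Duality** [3, 13]. For continuous $f$ on a compact interval $I$, there are probability measures $\alpha_0,\alpha_1$ on $I$ with equal moments up to degree $d$ and $\int f\,d(\alpha_1-\alpha_0)=2E_d(f;I)$. They can be taken symmetric if $f$ is even and $I$ is symmetric.

**Band-limited functions** [2, 15]. Write $\|g\|=\sup_{\mathbb R}|g|$. Let $\mathcal B_\sigma$ be the entire functions of exponential type at most $\sigma$ that are real and bounded on $\mathbb R$. Each $g\in\mathcal B_\sigma$ satisfies $|g(x+iy)|\le\|g\|e^{\sigma|y|}$, $g'\in\mathcal B_\sigma$ and $\|g'\|\le\sigma\|g\|$. Also $\mathcal B_\sigma\mathcal B_\tau\subset\mathcal B_{\sigma+\tau}$.

Fix a real even Schwartz function $\kappa$ whose Fourier transform is supported in $[-1,1]$ and equals 1 near 0. Put $\kappa_\sigma(x)=\sigma\kappa(\sigma x)$. For bounded $F$ we have $F*\kappa_\sigma\in\mathcal B_\sigma$, and Taylor's theorem gives
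$$\|F-F*\kappa_\sigma\|\le C\sigma^{-m}\operatorname{Lip}(F^{(m-1)}),\qquad m=1,2,3.\tag{3}$$

### The frequency threshold

Put $\Gamma_\sigma=4(1+\sigma)e^{\sigma^2/8}$.

**Lemma 1.** For even $g\in\mathcal B_\sigma$ there is a table $(c_j)_{j\ge0}$ with $c_0=g(0)$ such that, for every $\lambda\ge0$ and $N\sim\mathrm{Poi}(\lambda)$,
$$\mathbb E\,c_N=g(\sqrt\lambda),\qquad \sup_j|c_j|\le\Gamma_\sigma\|g\|,\qquad \operatorname{Var}c_N\le\Gamma_\sigma^2\|g'\|^2.$$

*Proof.* We first show that, for entire $G$,
$$|G(w^2)|\le Ae^{\sigma|\operatorname{Im}w|}\text{ on }|w|^2=j\vee1\quad\Longrightarrow\quad\big|j!\,[z^j]\,e^zG(z)\big|\le\Gamma_\sigma A.\tag{4}$$
For $j=0$, use the maximum principle and $e^\sigma\le\Gamma_\sigma$.

For $j\ge1$, put $z=je^{i\theta}$ and $y=\sqrt j\sin(\theta/2)$, so that $|e^z|=e^{j-2y^2}$. Cauchy's formula and $j!\le e\sqrt j\,(j/e)^j$ bound the coefficient by
$$\frac{e\sqrt j\,A}{2\pi}\int_{-\pi}^{\pi}e^{\sigma|y|-2y^2}\,d\theta.$$
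The exponent is at most $\sigma^2/8$, and it is at most $\sigma^2/8-y^2/2$ when $|y|\ge\sigma/2$. Since $|y|\ge\sqrt j\,|\theta|/\pi$, the integral is at most $e^{\sigma^2/8}\pi(\sigma+\sqrt{2\pi})/\sqrt j$. This proves (4).

Now $G(z)=g(\sqrt z)$ is entire because $g$ is even. Set $c_j=j!\,[z^j]\,e^zG(z)$. This gives the stated mean, and (4) bounds $|c_j|$.

Finally, $c_{j+1}-c_j=j!\,[z^j]\,e^zG'(z)$ and $G'(w^2)=g'(w)/(2w)$. So (4) gives $|c_{j+1}-c_j|\le\Gamma_\sigma\|g'\|/\sqrt{j+1}$. The Poincaré inequality bounds the variance. ∎

**Lemma 2.** Let $X\ge\sigma^2\ge1$ and $x_0\ge0$. Let $\alpha_0,\alpha_1$ be probability measures on $[x_0-X,x_0+X]$ with equal moments of all degrees at most $\sigma X$. There is a probability measure $\zeta$ on $[x_0-2X,x_0+2X]$ with the following property. For $w\in(0,1)$, put
$$\mu_b=(1-w)\alpha_b+w\zeta,\qquad m_b(j)=\int\pi_j(x^2)\,d\mu_b(x).$$
Then $1-\mathrm{Aff}(m_0,m_1)\le CX^2e^{-\sigma^2/4}/w$. If $x_0=0$, then $\zeta$ is supported on $[\sigma/4,2X]$.

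*Proof.* Let $s=\sigma/(4X)\le1/4$. Let $\zeta$ be the law of $|x_0+X\cos(\theta+is)|$ for uniform $\theta$. The support claims follow from $\sinh s\le|\cos(\theta+is)|\le\cosh s$. Put $z(j)=\int\pi_j(x^2)\,d\zeta$.

Expand $\pi_j((x_0+X\cos\theta)^2)=\sum_ma_m\cos m\theta$. Shifting the contour for $a_m$ by $is$ and using (1) gives
$$|a_m|\le2e^{-ms}\,e^{2X^2\sinh^2s}\,z(j).$$
The function $\cos m\theta$ is a polynomial of degree $m$ in $x=x_0+X\cos\theta$. Hence the terms with $m\le\sigma X$ integrate to zero against $\alpha_1-\alpha_0$. Using $\sinh^2s\le s^2+s^4$, we get
$$|m_1(j)-m_0(j)|\le\frac Cs\,e^{-\sigma Xs+2X^2(s^2+s^4)}z(j)\le CXe^{-\sigma^2/8}z(j).$$
Apply (2), noting that $\sum_jz(j)=1$. ∎

### Localizing the extremal objects

Let $f_1(x)=|x|$, $f_2(x)=x^2\log x^2$, $A_1=\beta_1$ and $A_2=4\beta_2$. For $r=1,2$, as $d\to\infty$,
$$E_d(f_r;[-X,X])=(A_r+o(1))(X/d)^r.$$
For $r=2$, this follows by substituting $t=x^2$ and noting that rescaling $f_2$ only adds a multiple of $x^2$.

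**Lemma 3.** If $\sigma X$ is large enough in terms of $\eta$, there are symmetric probability measures $\alpha_0,\alpha_1$ on $[-X,X]$, with equal moments of all degrees at most $\sigma X$, such that
$$\int x^2\,d\alpha_b\le(\eta\sigma)^{-2},\qquad\int f_r\,d(\alpha_1-\alpha_0)\ge2(A_r-C\eta)\sigma^{-r}.$$

*Proof.* By scaling, take $X=1$. Let $d=\lceil\sigma\rceil$ and $m=\lceil\eta\sigma\rceil$. With $x=\sin\theta$, let
$$V(x)=\Big(\frac{\sin m\theta}{m\sin\theta}\Big)^2=\frac1{m^2}\sum_{|l|<m}(m-|l|)\cos2l\theta.$$
This is an even polynomial of degree less than $2m$, with $0\le V\le1$ and $x^2V\le m^{-2}$ on $[-1,1]$. Since $1-\cos2l\theta\le2l^2x^2$, the polynomial $U=(1-V)/x^2$ satisfies $0\le U\le2m^2$ there.

Take symmetric dual measures $\tilde\alpha_b$ for $f_r$ at degree $d+2m$, and set
$$\alpha_b=V\tilde\alpha_b+\Big(1-\int V\,d\tilde\alpha_b\Big)\delta_0.$$
Their moments agree up to degree $d$, and their second moments are at most $m^{-2}$.

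The gap in the mean of $f_r$ was $2E_{d+2m}(f_r)\ge2(A_r-C\eta)\sigma^{-r}$. It changes by
$$\Big|\int x^2f_r\,U\,d(\tilde\alpha_1-\tilde\alpha_0)\Big|\le4m^2E_d(x^2f_r),$$
because any polynomial of degree $d$ can be subtracted from $x^2f_r$ inside the integral. Now $(x^2f_r)''$ is a multiple of $f_r$ plus a quadratic. Jackson's inequality $E_d(F)\le Cd^{-2}E_{d-2}(F'')$ therefore bounds the change by $C\eta^2\sigma^{-r}$. ∎

Let $V_\tau(x)=\big(\frac{\sin\tau x}{\tau x}\big)^4$, which lies in $\mathcal B_{4\tau}$.

**Lemma 4.** For all $\sigma,\tau,\xi>0$ there is an even $h\in\mathcal B_{\sigma+4\tau}$ with $|h-f_rV_\tau|\le A_r\sigma^{-r}V_\tau+\xi$ on $\mathbb R$.

*Proof.* Let $Q_X$ be the best approximation to $f_r$ on $[-X,X]$ of degree $\lfloor\sigma X\rfloor$. It is even, and its error tends to $A_r\sigma^{-r}$ as $X\to\infty$. Put
$$h(x)=Q_X(X\sin(x/X))\,V_\tau(x).$$
The first factor is a trigonometric polynomial with frequencies at most $\sigma$, so $h\in\mathcal B_{\sigma+4\tau}$.

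It remains to check that $V_\tau(x)\,|f_r(X\sin(x/X))-f_r(x)|\to0$ uniformly as $X\to\infty$. This is clear on compact sets. For large $|x|$, use $|X\sin(x/X)|\le|x|$ and $V_\tau(x)\sup_{|u|\le|x|}|f_r(u)|\to0$. ∎

## 3. Support size: proof of Theorem 2

Put $\ell=\log\frac1{2\varepsilon}$, $\ell_0=\log\frac1{2\varepsilon_0}>0$ and $X=L^2/\varepsilon=e^{o(L)}$. Recall that $k=e^L\log(1/\delta)$.

Chebyshev's formula [15, §2.11] states that, with $t=\sqrt a/X$,
$$E_{d-1}(1/\lambda;[a,X^2])=\frac{(1+t)^2}{2a}\Big(\frac{1-t}{1+t}\Big)^d.$$
If $a\le L$, $\sigma^2=O(L)$ and $d=\sigma X/2+O(1)$, this gives
$$a\,E_{d-1}(1/\lambda;[a,X^2])=(\tfrac12+o(1))\,e^{-\sigma\sqrt a}.\tag{5}$$
Both choices of $a$ below satisfy $\Omega(1/L)\le a=o(L)$.

### Upper bound

Take $\sigma=2(1-\eta)\sqrt L$ and $\sqrt a=(1+3\eta)\ell/(2\sqrt L)$. Then $(1+\eta)\ell\le\sigma\sqrt a\le2\ell$. Use $\mathrm{Poi}(ak)$ samples, so that every nonzero $\lambda_i$ is at least $a$.

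Let $d=\lfloor\sigma X/2\rfloor$ and $a'=X^2\sin^2(\sqrt a/X)$. Let $Q$ be the best approximation of degree $d-1$ to $1/\lambda$ on $[a',X^2]$, with error $\mathcal E$. We have $a'/a\to1$ and $\sigma(\sqrt a-\sqrt{a'})\to0$. So (5) yields
$$a\mathcal E\le(e^{-\eta\ell_0}+o(1))\,\varepsilon,\qquad X^2\mathcal E\ge1.$$

Put $P(\lambda)=\lambda Q(\lambda)$, so that $|P-1|\le\mathcal E\lambda$ on $[a',X^2]$. By equioscillation, all $d$ roots of $1-P$ lie in this interval. Since $P(0)=0$, it follows that $0\le1-P\le1$ on $[0,a']$. Hence $|P-1|\le\mathcal EX^2$ on $[0,X^2]$.

The function $g(x)=P(X^2\sin^2(x/X))$ is even and lies in $\mathcal B_\sigma$. It has $g(0)=0$ and $\|g\|=e^{o(L)}$. Treating $x\le X$ and $x>X$ separately gives
$$|g(x)-1|\le\mathcal Ex^2\qquad\text{for all }x\ge\sqrt a.$$

Take the table of Lemma 1 and set $\hat S=\sum_ic_{N_i}$. Unseen symbols contribute $c_0=0$. The bias is at most $\mathcal E\sum_i\lambda_i=a\mathcal Ek$, which is below $\varepsilon k$ by $\Omega(\varepsilon k)$.

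The sum has at most $k$ independent terms, each bounded by $e^{(1-\eta)^2L/2+o(L)}$. By Hoeffding's inequality, the failure probability is at most
$$2\exp\big(-ke^{-(1-\eta)^2L-o(L)}\big)=o(\delta).$$
Also $\Pr(\mathrm{Poi}(ak)>(1+\eta)ak)=o(\delta)$. Thus $n_S\le(1+C\eta)k\ell^2/(4L)$.

### Lower bound

Take $\sigma=2(1+\eta)\sqrt L$, $\sqrt a=(1-2\eta)\ell/(2\sqrt L)$ and $d=\lceil\sigma X/2\rceil$. By (5), the error $\mathcal E=E_{d-1}(1/\lambda;[a,X^2])$ satisfies $a\mathcal E\ge(e^{\eta\ell_0}-o(1))\varepsilon$. Let $\tau_0,\tau_1$ be its dual measures.

As in [20], give $\lambda$ the law $(a/\lambda)\,\tau_b(d\lambda)$, with the remaining mass at 0. Both laws have mean $a$, and their moments agree up to degree $d$. Their probabilities of $\lambda>0$ differ by $2a\mathcal E$.

Let $\alpha_b$ be the law of $\pm\sqrt\lambda$ with a uniform sign. Lemma 2, with $x_0=0$ and $w=e^{-\eta L}$, gives measures $\mu_b$ with $1-\mathrm{Aff}=o(e^{-L})$. Since $\sigma^2/16\ge a$, under $\mu_b$ we have $x^2\in\{0\}\cup[a,4X^2]$. Moreover $\mathbb Ex^2=(1+o(1))a$.

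Fix $\xi\in(0,\eta)$ with $(1-\xi)e^{\eta\ell_0}>1$. Draw $k'=\lfloor(1-\xi)k\rfloor$ intensities $\lambda_i=x_i^2$, with $x_i\sim\mu_b$ independent, and put $p=\lambda/T$. The expected support sizes for $b=0$ and $b=1$ differ by $2k'(1-w)a\mathcal E\ge(2+\Omega(1))\varepsilon k$. Let $S_*$ be their midpoint.

By Hoeffding's inequality and the Poisson tail bound, the following hold except with probability $\exp(-ke^{-o(L)})=o(\delta)$.

- We have $(1-2\xi)ak\le T\le ak$. In particular, all nonzero masses of $p$ are at least $1/k$.
- At least $(1-3\xi)ak$ samples are observed.
- The support size exceeds $S_*+\varepsilon k$ if $b=1$, and is below $S_*-\varepsilon k$ if $b=0$.

If $n_S\le(1-3\xi)ak$, we therefore obtain a test for $b$ whose error probabilities sum to at most $2\delta+o(\delta)$.

However, $\mathrm{Aff}^{2k'}\ge\exp(-o(ke^{-L}))=\delta^{o(1)}$. For $\delta\le1/3$ this eventually exceeds $\min(5\delta,35/36)$, which is at least $1-(1-5\delta/2)^2$. So the error probabilities of every test sum to at least $5\delta/2$, a contradiction. Hence $n_S\ge(1-C\eta)k\ell^2/(4L)$. ∎

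## 4. Entropy: proof of Theorem 1

In this section and the next, $L=\log k$.

### Upper bound

We correct Grassberger's table [8], defined by $\gamma_0=0$ and $\gamma_j=j\psi(j)$, where $\psi$ is the digamma function. Let $J(\lambda)=\int_\lambda^\infty e^{-t}\,dt/t$. Then $\mathbb E\psi(N+1)=\log\lambda+J(\lambda)$, since both sides have derivative $(1-e^{-\lambda})/\lambda$ and tend to $\psi(1)$ at 0. Hence
$$\mathbb E\gamma_N=\lambda\log\lambda+B(\sqrt\lambda),\qquad B(x)=x^2J(x^2).$$

The function $B+f_2$ is entire, and $f_2(1-V_1)$ is $C^3$. So the fixed function
$$F=B+f_2V_1=(B+f_2)-f_2(1-V_1)$$
is $C^3$. The first expression shows that $F$ and $F'''$ are bounded.

Let $\sigma^2=4(1-\eta)L$. Take $h$ from Lemma 4 with $r=2$, $\tau=1$ and $\xi=\sigma^{-3}$. By (3), the even function $g=F*\kappa_\sigma-h\in\mathcal B_{\sigma+4}$ satisfies
$$\|g-B\|\le\frac{4\beta_2}{\sigma^2}+O(\sigma^{-3})=\frac{\beta_2+o(1)}{(1-\eta)L}.$$
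Its table from Lemma 1 is bounded by $k^{(1-\eta)/2+o(1)}$. With $v=\log(n/\sqrt k)$, define
$$\hat H=\frac L2-\frac1n\sum_{i=1}^k\big(\gamma_{N_i}-vN_i-c_{N_i}\big).$$
Since $H=\log n-\frac1n\sum_i\lambda_i\log\lambda_i$, the bias is at most $k\|g-B\|/n$.

For the variance, put $u_j=\gamma_{j+1}-\gamma_j=\psi(j+1)+\mathbf 1_{j\ge1}$. Then
$$\mathbb Eu_N=\log\lambda+J(\lambda)+1-e^{-\lambda}.$$
Since $|u_{j+1}-u_j|\le2/(j+1)$, the Poincaré inequality gives $\operatorname{Var}u_N\le4$. Applying it again, and using $\sup_\lambda\sqrt\lambda\,J(\lambda)<\infty$, we get
$$\operatorname{sd}(\gamma_N-vN)\le\sqrt\lambda\,(|\log\lambda-v|+3)+C.$$
Independence and the triangle inequality now give
$$\operatorname{sd}(\hat H)\le\frac1{\sqrt n}\Big[\Big(\sum_ip_i\log^2(p_i\sqrt k)\Big)^{1/2}+3\Big]+\frac{k^{1-\eta/2+o(1)}}n.$$

For $p_i\ge1/(kL)$ we have $|\log(p_i\sqrt k)|\le L/2+\log L$. Below $1/(kL)$, the function $p\log^2(p\sqrt k)$ is increasing. So the inner sum is at most $(1+1/L)(L/2+\log L)^2$, and
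$$\operatorname{sd}(\hat H)\le(1+o(1))\frac{L}{2\sqrt n}+o\Big(\frac k{nL}\Big).$$
Adding squared bias and variance proves the upper bound.

### Lower bound

To obtain the sum of the two terms, we use one prior that forces both errors at once.

Take $\sigma^2=4(1+\eta)L$, $X=\sigma^2$ and $w=k^{-\eta/2}$. Apply Lemma 3 with $r=2$, and then Lemma 2 with $x_0=0$. The resulting measures $\mu_b$ satisfy
$$k(1-\mathrm{Aff})\to0,\qquad\int f_2\,d(\mu_1-\mu_0)\ge\frac{2(\beta_2-C\eta)}L.$$
They have a common second moment $m\le(\eta\sigma)^{-2}+4wX^2=O(1/L)$. In particular, $km=o(n)$.

Put $M=\lceil k/L\rceil$, $k'=k-M-1$ and $\Lambda=n+n^{3/4}$. Draw a uniform bit $b$. Independently, draw $t$ with density $L\cos^2(\frac{\pi L}2(t-\frac12))$ on $|t-\frac12|\le1/L$. Assign intensities as follows.

- Each of $k'$ light symbols gets $x_i^2$, with $x_i\sim\mu_b$ independent.
- One symbol gets $\Lambda t$.
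- Each of the remaining $M$ symbols gets $\Lambda(1-t)/M$.

Since $T\ge\Lambda$, at least $n$ samples are observed except with probability $2e^{-c\sqrt n}$. It therefore suffices to bound the Bayes risk of estimating
$$H=\log T-\Phi/T,\qquad\Phi=\sum_i\lambda_i\log\lambda_i.$$

Let $T_0=\Lambda+k'm=(1+o(1))n$, $\Phi_0=\mathbb E[\Phi\mid b,t]$ and $H_0=\log T_0-\Phi_0/T_0$. Then
$$H-H_0=\log\frac T{T_0}+\frac\Phi T\cdot\frac{T-T_0}{T_0}-\frac{\Phi-\Phi_0}{T_0}.$$
Here $|\Phi/T|=|\log T-H|=O(\log n)$. The $L^2$ norms of $T-T_0$ and $\Phi-\Phi_0$ are at most $\sqrt k\,L^C$. Thus
$$\|H-H_0\|_2\le\sqrt k\,L^C(\log n)/n.$$
This is $o(k/(nL))$ if $n\le k^3$, and $o(n^{-1/2})$ otherwise. We may therefore replace $H$ by $H_0$.

With $\chi(t)=t\log\frac1t+(1-t)\log\frac M{1-t}$, we have
$$H_0=\text{const}-\frac{k'}{T_0}\int f_2\,d\mu_b+\frac\Lambda{T_0}\chi(t).$$
The light counts depend only on $b$, and the other counts only on $t$. So $b$ and $t$ are independent given the data. The Bayes risk is the expected posterior variance, and is therefore the sum of the Bayes risks of the two random terms.

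The first term takes two values. The corresponding laws of the light counts have total variation distance $o(1)$. Its Bayes risk is at least $(1-\mathrm{TV})$ times the square of half the gap, hence at least
$$(1-o(1))\Big(\frac{(\beta_2-C\eta)k}{nL}\Big)^2.$$

For the second term, $\chi'(t)=-(1+o(1))L$ uniformly. The Fisher information of the data is $I(t)=\Lambda/(t(1-t))=(4+o(1))n$, and that of the prior is $\pi^2L^2=o(n)$. The van Trees inequality [7] bounds the Bayes risk for $\chi(t)$ below by
$$\frac{(\mathbb E\chi'(t))^2}{\mathbb EI(t)+\pi^2L^2}=(1+o(1))\frac{L^2}{4n}.$$
Since $\Lambda/T_0\to1$, the theorem follows. ∎

## 5. Distance to uniformity: proof of Theorem 3

Put $x_0=\sqrt{n/k}$. In both parts $\sigma\asymp\sqrt L$, so $\sigma x_0\to\infty$.

### Upper bound

We have $nD=\sum_if(\sqrt{\lambda_i})$, where $f(x)=2(x_0^2-x^2)_+$. The derivative $f'$ jumps by $4x_0$ at each of $\pm x_0$.

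Define $\sigma$ by $(1+4\eta)\sigma=2\sqrt{(1-\eta)L}$. Put $\tau=\eta\sigma$ and $W(u)=|u|V_\tau(u)$. The function
$$F(x)=f(x)-2x_0[W(x-x_0)+W(x+x_0)]$$
is bounded and $C^1$, with $\operatorname{Lip}(F')\le4+Cx_0\tau$.

Take $h$ from Lemma 4 with $r=1$ and $\xi=\eta/\sigma$, and set
$$g(x)=(F*\kappa_\sigma)(x)+2x_0[h(x-x_0)+h(x+x_0)].$$
This is an even member of $\mathcal B_{(1+4\eta)\sigma}$. For every $x$,
$$V_\tau(x-x_0)+V_\tau(x+x_0)\le1+(\tau x_0)^{-4}=1+o(1).$$
So (3) and Lemma 4 give $\|g-f\|\le2x_0(\beta_1+C\eta)/\sigma$. Since $\operatorname{Lip}(f)=4x_0$, we also have
$$\|g'\|\le\|(f*\kappa_\sigma)'\|+C\sigma\|g-f*\kappa_\sigma\|\le Cx_0.$$

By Lemma 1, the estimator $\frac1n\sum_ic_{N_i}$ has bias at most $(\beta_1+C\eta)\sqrt{k/(nL)}$. Its variance is at most $k^{1-\eta+o(1)}/n=o(k/(nL))$.

### Lower bound

Take $\sigma^2=4(1+\eta)L$, $X=\sigma^2$ and $w=k^{-\eta/2}$. Translate the measures of Lemma 3, with $r=1$, by $x_0$, and apply Lemma 2. Draw $k$ intensities $\lambda_i=(x_0+u_i)^2$, with $x_0+u_i\sim\mu_b$ independent. The laws of the counts under $b=0$ and $b=1$ have total variation distance $o(1)$.

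We have $\lambda_i-x_0^2=2x_0u_i+u_i^2$, where
$$|u_i|\le2X,\qquad|\mathbb Eu_i|\le2wX,\qquad\mathbb Eu_i^2=O(\sigma^{-2})=o(x_0/\sigma).$$
The inequalities of Chebyshev and Markov give
$$T=n+o_P(kx_0/\sigma),\qquad\sum_i|\lambda_i-x_0^2|=2kx_0\,\mathbb E_b|u|+o_P(kx_0/\sigma).$$
Since $\|\lambda/T-\lambda/n\|_1=|T-n|/n$, it follows that
$$D(\lambda/T)=\frac2{x_0}\mathbb E_b|u|+o_P\Big(\frac1{x_0\sigma}\Big).$$

Couple the two experiments so that their data agree with probability $1-o(1)$. With probability $1-o(1)$, at least $(1-\eta)n$ samples are observed, and the two values of $D$ differ by at least $2(\beta_1-C\eta)\sqrt{k/(nL)}$.

On the intersection of these events, the two squared errors of any estimator average at least $(\beta_1-C\eta)^2k/(nL)$. Running the construction with $n/(1-\eta)$ in place of $n$ proves the lower bound. ∎

## 6. Tolerant closeness: proof of Theorem 4

Put $\varepsilon=\min(\varepsilon_1,\Delta)$, $R=\rho+\rho^2$ and $K=n_1/n_0$.

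### Upper bound

Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''=2V_{1/4}/\int V_{1/4}$. Then $\phi$ is even, $\phi'\in\mathcal B_1$ and $\|\phi'\|=1$. On $\mathbb R$,
$$\max\{|u|-C,\ cu^2/(1+|u|)\}\le\phi(u)\le|u|.$$
For $\sigma\ge1$, let
$$g(x,y)=\sigma^{-2}\phi(\sigma(x-y))\,\phi(\sigma(x+y)).$$
This is even in each variable, so $G(z,z')=g(\sqrt z,\sqrt{z'})$ is entire. The table $c_{jl}=j!\,l!\,[z^jz'^l]\,e^{z+z'}G$ is unbiased for $G(\lambda,\lambda')$. Use the statistic $Z=\sum_ic_{N_iN_i'}$, with $\lambda_i=np_i$ and $\lambda_i'=nq_i$.

*Variance.* For complex $x,y$,
$$|\partial_xg/(2x)|\le(1+|y|/|x|)\,e^{2\sigma(|\operatorname{Im}x|+|\operatorname{Im}y|)}.$$
Applying (4) in each variable gives
$$|c_{j+1,l}-c_{jl}|\le\Gamma_{2\sigma}^2\Big(1+\sqrt{(l\vee1)/(j\vee1)}\Big),$$
and symmetrically in $l$. By the Poincaré inequality, symbol $i$ contributes variance at most $C\Gamma_{2\sigma}^4(\lambda_i+\lambda_i')$. Hence $\operatorname{Var}Z\le e^{C_0\sigma^2}n$ for an absolute constant $C_0$. Choose $\sigma^2=1+\log(e+K)/(2C_0)$, so that
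$$\operatorname{Var}Z\le Cn\sqrt{e+K}.$$

*Mean.* Put $d_i=|\lambda_i-\lambda_i'|$ and $s_i=(\sqrt{\lambda_i}+\sqrt{\lambda_i'})/\sigma+\sigma^{-2}$. The bounds on $\phi$ give
$$\max\{d_i-Cs_i,\ cd_i^2/(d_i+s_i)\}\le G(\lambda_i,\lambda_i')\le d_i.$$
Also $\sum_is_i\le S:=2\sqrt{nk}/\sigma+k/\sigma^2$. In the close case, $\mathbb EZ\le n\varepsilon_1$. In the far case, Cauchy–Schwarz gives
$$\mathbb EZ\ge\max\big\{n\varepsilon_2-CS,\ c\min(n\varepsilon_2,\ n^2\varepsilon_2^2/S)\big\}.\tag{6}$$

Take $n=A(n_0+n_1/\log(e+K))$ with $A$ a large constant. Then $n\sigma^2\ge cAkR$, so $\rho S\le Cn/\sqrt A$. There are two cases.

- If $\varepsilon_1/\varepsilon_2$ is below a small absolute constant, then $\rho\ge\varepsilon_1/\varepsilon_2^2$, and the second entry in (6) is at least $2n\varepsilon_1$.
- Otherwise $\rho\ge c/\Delta$, and the first entry is at least $n\varepsilon_1+n\Delta/2$.

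In both cases the means are separated by a gap $\Xi\ge c\min(n\Delta,n^2\Delta^2/S)$. Since $S\le2\sqrt{nk}+k$,
$$\frac{\Xi^2}n\ge c\min\Big(n\Delta^2,\frac{n^2\Delta^4}k,\frac{n^3\Delta^4}{k^2}\Big)\ge\frac{cn}{n_0}\ge cA\sqrt{e+K}.$$
By Chebyshev's inequality, thresholding $Z$ errs with probability at most $1/10$ when $A$ is large. Simulating the Poisson samples costs a constant factor.

### Lower bound

Take distributions $p,q$ on $[k-2]$. Mix them, with weight $1/2$, with two fixed distributions on two new symbols that are at distance $2(\varepsilon_1-\varepsilon)$. The new distance is $\frac12\|p-q\|_1+\varepsilon_1-\varepsilon$. So it suffices to bound the cost of distinguishing distance at most $2\varepsilon$ from distance at least $4\Delta$. We rename $k-2$ as $k$.

Distinguishing $p=q$ from distance at least $4\Delta$ already needs $\Omega(n_0)$ samples [5]. We may thus fix a small constant $c_*$ and assume that $K$ is large in terms of $c_*$. Set
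$$\theta=\tfrac1{100},\qquad d=\lceil4\log_2K\rceil,\qquad n=c_*n_1/d,\qquad\mu=n/k,\qquad t=20\Delta\mu\le\mu,$$
$$h=\sqrt{\mu/d}+1/d,\qquad M=\theta(\sqrt{\mu d}+d),\qquad I=[\mu-M,\mu+M]\cap[0,\infty).$$
Then $h\le M/2$. From $\mu d=c_*R$ we get $\mu/h\le2\sqrt{c_*}\,\rho$, and therefore
$$t/h\le40\sqrt{c_*},\qquad t^2/h\le800\sqrt{c_*}\,\varepsilon\mu.\tag{7}$$

**Step 1: matching moments.** Let $Q$ have degree at most $d$, and let $z\in I$ satisfy $|z-\mu|\le h/4$. We claim that $|Q'(z)|\le400\|Q\|_I/h$, where $\|Q\|_I=\sup_I|Q|$.

- If $\mu\le1/d$, this follows from Markov's inequality $|Q'|\le2d^2\|Q\|_I/|I|$.
- Otherwise $h\le2\sqrt{\mu/d}\le2\mu$. The product $\Pi$ of the distances from $z$ to the endpoints of $I$ is then at least $\min(\mu,M)M/4\ge\theta^2\mu d/4$. Apply Bernstein's inequality $|Q'(z)|\le d\|Q\|_I/\sqrt\Pi$.

Let $I'=\{\lambda\in I:|\lambda-\mu|\ge h/1600\}$. The claim implies $\|Q\|_I\le2\|Q\|_{I'}$. So the functional $Q\mapsto\frac t2(Q(\mu+t)-Q(\mu-t))$ has norm at most $800t^2/h$ with respect to $\|\cdot\|_{I'}$.

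By Hahn–Banach, represent it by a signed measure $(\lambda-\mu)\,\nu(d\lambda)$ on $I'$ of the same norm. Then
$$\int|\lambda-\mu|\,d|\nu|\le800t^2/h,\qquad|\nu|(I')\le Ct^2/h^2\le1.$$
Define
$$\alpha_0=\tfrac12\nu_+,\qquad\alpha_1=\tfrac12\nu_-+\tfrac14(\delta_{\mu+t}+\delta_{\mu-t}),$$
and complete each to a probability measure by an atom at $\mu$. Taking $Q=(P-P(\mu))/(\lambda-\mu)$ shows that they agree on all polynomials $P$ of degree at most $d$.

**Step 2: indistinguishability.** Let $\lambda_*=\max(\mu,\theta d)$ and $w=\mu/(4\lambda_*)$. Draw $k$ pairs $(\lambda_i,\lambda_i')$ independently from
$$(1-w)\,\alpha_b\otimes\delta_\mu+w\,\delta_{(\lambda_*,\lambda_*)}.$$
On $I$ we have $|\lambda-\lambda_*|\le M':=2\sqrt{\theta d\lambda_*}$, and $M'\ge h$. The differences $a_m=\int(\lambda-\lambda_*)^m\,d(\alpha_1-\alpha_0)$ vanish for $m\le d$. For larger $m$, Taylor's theorem and (7) give $|a_m|\le C\varepsilon\mu\,m^2M'^{\,m-1}$.

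Use (2) and the identity $\sum_j\pi_j(x)\pi_j(y)/\pi_j(\lambda_*)=e^{(x-\lambda_*)(y-\lambda_*)/\lambda_*}$. For one pair of counts, they give
$$1-\mathrm{Aff}\le\frac{e^{\theta d}}{8w}\sum_{m>d}\frac{a_m^2}{m!\,\lambda_*^m}\le C\varepsilon^2\mu\,e^{\theta d}\sum_{m>d}m^4(4e\theta)^m\le C\varepsilon^2\mu\,2^{-d}.$$
One of the two terms of $n_0$ is at least $n_0/2$, so
$$\varepsilon^2n\le k\Delta^4\rho^2R\le k\Delta^4\min(R^2,R^3)\le8K^3.$$
Hence $k(1-\mathrm{Aff})\le C/K$. The two laws of the data have total variation distance $O(K^{-1/2})$.

**Step 3: distances.** Let $T=\sum_i\lambda_i$, $T'=\sum_i\lambda_i'$, $p=\lambda/T$ and $q=\lambda'/T'$. Then
$$\big|\,T'\|p-q\|_1-\|\lambda-\lambda'\|_1\big|\le|T-T'|.$$
We have $\mathbb ET'\in[n,5n/4]$ and $\operatorname{Var}T'\le n\lambda_*/4$. The quantities $k\ge K^2/4$, $n$ and $n/\lambda_*$ are all large. By (7) and the inequalities of Markov and Chebyshev, the following hold together with probability at least $0.95$ under either prior.

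- We have $0.9n\le T'\le1.3n$, and each sample has size at least $n/2$.
- The coordinates drawn from $\nu_\pm$ contribute at most $\varepsilon n/10$ to $\|\lambda-\lambda'\|_1$.
- If $b=1$, at least $k/3$ coordinates are drawn from the atoms $\mu\pm t$, and their signs sum to at most $k/200$ in absolute value.

On this event, $\|p-q\|_1\le\varepsilon$ if $b=0$. If $b=1$, then
$$\|p-q\|_1\ge\frac{kt(1/3-1/200)}{1.3\,n}\ge4\Delta.$$
A tester using $n/2$ samples would thus determine $b$ with error probabilities summing to at most $2/3+0.1$. This contradicts Step 2, so $\Omega(n_1/\log K)$ samples are necessary. ∎

## References

1. S. Bernstein. Sur la meilleure approximation de $|x|$ par des polynomes de degrés donnés. *Acta Math.* 37, 1914.
2. R. P. Boas. *Entire Functions.* Academic Press, 1954.
3. T. Cai, M. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.*, 2011.
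4. C. Canonne, A. Jain, G. Kamath, J. Li. The price of tolerance in distribution testing. COLT 2022. arXiv:2106.13414.
5. S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. SODA 2014.
6. T. Dang, W. McKelvie, P. Valiant, H. Wang. Improving Pearson's chi-squared test: hypothesis testing of distributions – optimally. arXiv:2310.09408.
7. R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1995.
8. P. Grassberger. Entropy estimates from insufficient samplings. arXiv:physics/0307138.
9. Y. Hao, A. Orlitsky. Unified sample-optimal property estimation in near-linear time. NeurIPS 2019.
10. I. Ibragimov. Sur la valeur asymptotique de la meilleure approximation d'une fonction ayant un point singulier réel. *Izv. Akad. Nauk SSSR Ser. Mat.* 10, 1946.
11. J. Jiao, Y. Han, T. Weissman. Minimax estimation of the $L_1$ distance. *IEEE Trans. Inf. Theory*, 2018.
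12. J. Jiao, K. Venkat, Y. Han, T. Weissman. Minimax estimation of functionals of discrete distributions. *IEEE Trans. Inf. Theory*, 2015.
13. O. Lepski, A. Nemirovski, V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields*, 1999.
14. Y. Polyanskiy, Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
15. A. F. Timan. *Theory of Approximation of Functions of a Real Variable.* Pergamon, 1963.
16. G. Valiant, P. Valiant. Estimating the unseen: an $n/\log n$-sample estimator for entropy and support size, shown optimal via new CLTs. STOC 2011.
17. G. Valiant, P. Valiant. The power of linear estimators. FOCS 2011.
18. Q. Wang. Optimal support size testing. arXiv:2610.18723.
19. Y. Wu, P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inf. Theory*, 2016.
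20. Y. Wu, P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.*, 2019. arXiv:1504.01227.
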